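\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\bF{\mathbb{F}}
\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cutrk}{cutrk}
\DeclareMathOperator{\drk}{drk}
\DeclareMathOperator{\rwd}{rwd}
\DeclareMathOperator{\dwd}{dwd}
\DeclareMathOperator{\ord}{ord}

\title{The Structure of Edge-Colored Graphs Excluding a Vertex-Minor over an Infinite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
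\maketitle

\begin{abstract}
\emph{Rank-width} and the \emph{vertex-minor} relation are defined for graphs whose edges are colored by the elements of a field. We determine, over every infinite field, the structure of the undirected graphs that exclude a fixed vertex-minor: they decompose along a tree into \emph{Cauchy-like} matrices of bounded displacement rank. We call the corresponding parameter \emph{displacement-width}. A vertex-minor-closed class has bounded displacement-width if and only if it is not the class of all graphs. The bound depends only on the number of vertices of the excluded graph, and it also holds over all sufficiently large finite fields. It follows that a class with finitely many colors and unbounded rank-width has every graph as a vertex-minor over any infinite field containing the colors. We also prove a grid theorem for infinite fields, in which Cauchy matrices take the place of grids.
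\end{abstract}

\section{Introduction}\label{sec:1}

\emph{Rank-width} \cite{OS06} measures how well a graph can be split recursively along cuts of small matrix rank. It does not increase under taking \emph{vertex-minors} \cite{Oum05}, and the two notions play for dense graphs the roles of tree-width and minors. A central aim of their theory is a counterpart of the structure theorem of Robertson and Seymour \cite{RS03}, that is, a description of the graphs that exclude a fixed vertex-minor.

For graphs without colors, where ranks are taken over $\bF_2$, the basic class is that of circle graphs. Geelen, Kwon, McCarty and Wollan \cite{GKMW} proved the grid theorem: excluding a circle graph bounds the rank-width. McCarty \cite{McC} proved a local structure theorem. A global one is announced by Geelen, McCarty and Wollan (see \cite{BGMMW}).

Kant\'e and Rao \cite{KR} extended rank-width and vertex-minors to graphs whose edges are colored by the elements of an arbitrary field $\bF$, and they bounded the size of the obstructions for rank-width at most $k$. Over finite fields, graphs of bounded rank-width were later shown to be well-quasi-ordered under Schur complements \cite{Oum12,Kan12}. The paper \cite{KR} ends by proposing the study of rank-width over infinite fields, in particular of its algorithmic aspects. The recognition problem raised there is covered by the algorithm of Korhonen and Oum for connectivity functions \cite{KO}. To our knowledge, neither a structure theorem nor a grid theorem was known for vertex-minors over any infinite field.

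We prove both in this paper, for undirected graphs (symmetric matrices) over every infinite field. The basic class comes from numerical linear algebra. A matrix $M$ is \emph{Cauchy-like} if, for some distinct scalars $\lambda_y$, the matrix with entries $(\lambda_y-\lambda_z)M[y,z]$ has small rank. This rank is a \emph{displacement rank} \cite{KKM}, and it is well known not to increase during Gaussian elimination \cite{GKO}. We define \emph{displacement-width} by allowing, in a rank-decomposition, nodes of any degree at which the matrix is Cauchy-like. It turns out that this accounts for all proper vertex-minor-closed classes.

\begin{mthm}
For every $k$ there is an integer $w$ with the following property. Let $\bF$ be an infinite field, or a finite field with at least $w$ elements, and let $H$ be an $\bF^*$-graph with $k$ vertices. Then every $\bF^*$-graph with no vertex-minor isomorphic to $H$ has displacement-width at most $w$.

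Conversely, for every $w$ there is a grid which, over every field, is not a vertex-minor of any graph of displacement-width at most $w$.
\end{mthm}

We derive three further results.
\begin{itemize}
\item Over an infinite field, a class of graphs with finitely many colors has unbounded rank-width if and only if its vertex-minors are all the graphs. Over $\bF_2$ this fails for circle graphs.
\item Over $\bF_q$ with $q\geq w$, excluding a $k$-vertex graph bounds the rank-width by $wq$. The linear dependence on $q$ is best possible.
\item Over an infinite field, a Zariski-closed class that is closed under vertex-minors and scaling has bounded rank-width if and only if it omits a \emph{Cauchy graph}. These are the complete bipartite graphs with colors $1/(a_x-a_y)$.
\end{itemize}

The proof studies the inverse $\Gamma$ of the adjacency matrix with indeterminates on the diagonal. An excluded vertex-minor forces quadratic relations among the rows of $\Gamma$. In a limit of larger and larger graphs, these relations produce an algebraic curve on which the rows become vector-valued rational functions. A count of degrees shows that each row has essentially one pole, and that this pole is simple. Its position gives $\lambda_y$. The principle that many quadratic relations reveal a curve goes back to Castelnuovo, and it underlies the inverse theorems for products of subspaces and codes \cite{BCZ,CTZ}. We do not use those theorems. Because of the limit, our proof gives no explicit value of $w$.

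Section \ref{sec:2} fixes the notation. Displacement-width is introduced in Section \ref{sec:3}. In Section \ref{sec:4} we reduce the Main Theorem to a statement about infinite matrices, which is proved in Section \ref{sec:5}. The three further results are in Section \ref{sec:6}, and Section \ref{sec:7} lists some open questions.

\section{Preliminaries}\label{sec:2}

We write $A[X,Y]$ for the sub-matrix of $A$ with rows in $X$ and columns in $Y$, and $A[y,z]$ or $A_{yz}$ for an entry. If $A$ is indexed by the disjoint union $X\cup Y$ and $A[Y,Y]$ is non-singular, the \emph{Schur complement} is
\[
A/Y:=A[X,X]-A[X,Y]\,A[Y,Y]^{-1}A[Y,X].
\]
When $A$ is non-singular too, $A/Y$ is the inverse of $A^{-1}[X,X]$. Vectors indexed by a set $V$ are seen as functions on $V$ and are multiplied pointwise.

We use ultraproducts and \L o\'s's theorem \cite{CK}, and the following standard facts \cite{Lang,Sti}. Here $\bK$ is algebraically closed and $L$ is a finitely generated extension of $\bK$.
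\begin{itemize}
\item[(F1)] $L$ is the function field of a smooth affine variety $S$. The tensor powers of $L$ over $\bK$ are localisations of the coordinate rings of the powers of $S$, so they are normal noetherian domains. Every field between $\bK$ and $L$ is finitely generated.
\item[(F2)] If $E\subseteq L$ has transcendence degree $1$ over $\bK$ and is algebraically closed in $L$, then $L/E$ is regular: $L\otimes_E E'$ is a domain for every extension $E'$ of $E$. (In characteristic $p$, separability holds because $E^{1/p}$ has degree $p$ over $E$ and is not contained in $L$.)
\item[(F3)] Let $E$ be a function field in one variable over $\bK$. A place $p$ has a valuation $\ord_p$, a valuation ring $O_p$ and a residue map $a\mapsto a(p)\in\bK$. We have $\sum_p\ord_p a=0$ for $a\neq0$. The elements whose poles are bounded by a given divisor form a finite-dimensional $\bK$-space. There is $\lambda\in E$ with $E/\bK(\lambda)$ finite and separable, and then $\lambda-\lambda(p)$ is a uniformiser at $p$ for all but finitely many $p$.
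\end{itemize}

\subsection{Rank-Width and Vertex-Minor of $\bF^*$-Graphs}

The following notions are those of \cite{KR}, with the identity as sesqui-morphism. An \emph{$\bF^*$-graph} $G$, or simply a \emph{graph}, consists of a finite set $V_G$ and a symmetric $(V_G,V_G)$-matrix $M_G$ over $\bF$ with zero diagonal. The entries are the \emph{colors}, and $0$ stands for a non-edge. The \emph{graph of} a symmetric matrix is obtained by setting its diagonal to zero.

For $Z\subseteq V_G$, let $\cutrk_G(Z):=\rk M_G[Z,V_G\setminus Z]$. In a sub-cubic tree whose leaves are the vertices of $G$, each edge defines a bipartition of $V_G$. The \emph{rank-width} $\rwd(G)$ is the minimum, over such trees, of the largest cut-rank of these bipartitions.

\begin{defn}[Local complementation, vertex-minor \cite{KR}]
Let $x\in V_G$ and $\mu\in\bF^*$. The \emph{local complementation} $G*(x,\mu)$ is the graph of $M_G+\mu\,aa^T$, where $a$ is the column of $x$. A \emph{vertex-minor} of $G$ is a graph obtained from $G$ by local complementations and deletions of vertices.
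\end{defn}

Taking a vertex-minor does not increase the rank-width \cite{KR}.

\begin{lem}\label{lem:schur}
If $G$ is the graph of $A$ and $A[Y,Y]$ is non-singular, then the graph of $A/Y$ is a vertex-minor of $G$.
\end{lem}

\begin{proof}
If $A_{yy}\neq0$ for some $y\in Y$, the graph of $A/y$ is obtained from $G*(y,-1/A_{yy})$ by deleting $y$. Since $A/Y=(A/y)/(Y\setminus y)$, we can use induction on $|Y|$. Otherwise, if $Y\ne\emptyset$, take $x,y\in Y$ with $A_{xy}\ne0$ and let $a$ be the column of $x$. The graph of $A+aa^T$ is $G*(x,1)$. This matrix arises from $A$ by adding multiples of row $x$ to the other rows, so it has the same Schur complement. Its entry at $(y,y)$ is non-zero, and the first case applies.
\end{proof}

\section{Displacement-Width of $\bF^*$-Graphs}\label{sec:3}

We define the parameter in Section \ref{subsec:3.1}. In Section \ref{subsec:3.2} we give a local condition that bounds it.

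\subsection{Definitions and Comparison with Rank-Width}\label{subsec:3.1}

\begin{defn}[Displacement rank]
A \emph{labelling} of $G$ is a map $\pi$ from $V_G$ to the projective line $\bP^1(\bF)$. Its \emph{fibres} are the non-empty preimages of points. Fix coordinates for each point, let $(a_y,b_y)$ be those of $\pi(y)$, and put $[y,z]:=a_yb_z-a_zb_y$. The \emph{displacement matrix} of $\pi$ is given by
\[
D_\pi[y,z]:=[y,z]\cdot M_G[y,z].
\]
Its rank is the \emph{displacement rank} $\drk_G(\pi)$.
\end{defn}

This rank does not depend on the coordinates, and it is invariant under projective transformations of the line. A scalar function $\lambda$ is identified with the labelling $y\mapsto(\lambda(y):1)$. Then $D_\lambda=\Lambda M_G-M_G\Lambda$, where $\Lambda$ is the diagonal matrix of $\lambda$. We use the same terms for functions with values in an extension of $\bF$, and for any symmetric matrix, possibly infinite, in place of $M_G$.

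\begin{defn}[Displacement-width]
A \emph{displacement decomposition} of $G$ is a tree with no node of degree $2$ whose leaves are the vertices of $G$, together with, for each internal node $u$, an injection from the edges at $u$ to $\bP^1(\bF)$. The labelling $\pi_u$ maps a vertex to the point of the edge at $u$ that leads to it. The \emph{width} is the maximum of $\drk_G(\pi_u)$ over the internal nodes. The \emph{displacement-width} $\dwd(G)$ is the minimum width of a decomposition, and is $0$ if $|V_G|\leq2$.
\end{defn}

\begin{lem}\label{lem:drk}
Let $\pi$ be a labelling of $G$.
\begin{enumerate}
\item[(i)] Every fibre of $\pi$ has cut-rank at most $\drk_G(\pi)$.
\item[(ii)] If $\pi$ is constant on $Z$, then $\drk_G(\pi)\leq\drk_{G-Z}(\pi)+2\cutrk_G(Z)$.
\item[(iii)] Local complementations do not change $\drk_G(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\pi$ is constant on $Z$, then $D_\pi[Z,Z]=0$, and $D_\pi[Z,V_G\setminus Z]$ is obtained from $M_G[Z,V_G\setminus Z]$ by multiplying the columns by scalars. These scalars are non-zero if $Z$ is a fibre. This gives (i) and (ii).

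For (iii), consider $G*(x,\mu)$. We may assume $(a_x,b_x)=(0,1)$, so that $[y,z]=[y,x]b_z+b_y[x,z]$. Put $c_y:=\mu\,b_yM_G[x,y]$. The new displacement matrix has entries $D_\pi[y,z]+D_\pi[y,x]c_z+c_yD_\pi[x,z]$. Since $c_x=0$ and $D_\pi[x,x]=0$, it arises from $D_\pi$ by elementary row and column operations.
\end{proof}

By (ii), a labelling with three fibres $Z_1,Z_2,Z_3$ satisfies
\begin{equation}\label{eq:three}
\drk_G(\pi)\leq2\cutrk_G(Z_1)+2\cutrk_G(Z_2).
\end{equation}

\begin{prop}\label{prop:compare}
Displacement-width does not increase under taking vertex-minors, and $\dwd(G)\leq4\rwd(G)$. Suppose that $\dwd(G)\le w$, where $w\geq1$.
\begin{enumerate}
\item[(i)] If $\bF=\bF_q$, then $\rwd(G)\leq wq$.
\item[(ii)] If the entries of $M_G$ take at most $c$ values, then there is a sub-cubic tree with leaf set $V_G$ in which every edge has a side $Z$ such that $M_G[Z,V_G\setminus Z]$ has at most $(c+1)c^w$ distinct rows. In particular $\rwd(G)\leq(c+1)c^w$.
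\end{enumerate}
\end{prop}

\begin{proof}
The first sentence follows from Lemma \ref{lem:drk}(iii) and \eqref{eq:three}. For the rest we may assume $|V_G|\geq3$. Take a decomposition of width at most $w$ and expand each internal node into a cubic tree. The sides of each edge of the resulting tree are unions of fibres of some $\pi=\pi_u$. Over $\bF_q$ a side has at most $q$ fibres, so (i) follows from Lemma \ref{lem:drk}(i).

For (ii), choose at most $w$ columns $z_i$ that span the columns of $D_\pi$, and call $(M_G[y,z_i])_i$ the \emph{type} of $y$. For $z$ fixed and $y$ of a fixed type, $D_\pi[y,z]$ is a linear form in $(a_y,b_y)$. Hence, as long as $\pi(y)\neq\pi(z)$, the entry $M_G[y,z]$ is a quotient of two linear forms. As a function of $\pi(y)$ it is therefore constant or injective. If the type meets at least $c+2$ fibres, it must be constant. Split every other type according to the fibres. We get at most $(c+1)c^w$ classes, and $M_G[y,z]$ depends only on $z$ and the class of $y$ whenever $\pi(y)\ne\pi(z)$.
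\end{proof}

With infinitely many colors the two parameters are not equivalent.

\begin{exmp}[Cauchy graphs]\label{ex:cauchy}
Let $X$ and $Y$ be disjoint sets and let $a_v$, for $v\in X\cup Y$, be distinct elements of $\bF$. The \emph{Cauchy graph} has color $1/(a_x-a_y)$ between $x\in X$ and $y\in Y$, and no other edges. The labelling $v\mapsto a_v$ has displacement rank at most $2$, so a star is a decomposition of width at most $2$. All square sub-matrices of a Cauchy matrix are non-singular. Hence, if $|X|=|Y|=n$, every set $Z$ has cut-rank $\min(|Z|,2n-|Z|)$, and the rank-width is at least $2n/3$.
\end{exmp}

\subsection{Well-Linked Sets}\label{subsec:3.2}

A set $W\subseteq V_G$ is \emph{well-linked} if $\cutrk_G(Z)\geq\min(|W\cap Z|,|W\setminus Z|)$ for all $Z\subseteq V_G$. The next proof follows the greedy construction of Oum and Seymour \cite{OS06}, with one more case.

\begin{prop}\label{prop:global}
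Let $r\geq1$ and $\theta:=2r+1$. Suppose that for every induced sub-graph $G'$ of $G$ and every well-linked set $W$ of $G'$ of size $\theta$, some labelling $\pi$ of $G'$ has $\drk_{G'}(\pi)\leq r$ and at most $r$ vertices of $W$ in each fibre. Then $\dwd(G)\leq4\theta$. If no induced sub-graph has a well-linked set of size $\theta$, then $\rwd(G)\leq\theta$.
\end{prop}

\begin{proof}
Start with a single edge whose ends stand for $\{v\}$ and $V_G\setminus v$. As long as some leaf stands for a set $B$ with $|B|\geq2$, we split it. We keep the cut-rank of the set of every leaf at most $\theta$. By \eqref{eq:three}, splitting $B$ into two such sets creates a node of displacement rank at most $4\theta$.

If $\cutrk_G(B)<\theta$, we split off one vertex. Otherwise let $U:=V_G\setminus B$, let $W\subseteq U$ index a basis of the rows of $M_G[U,B]$, and let $G':=G[B\cup W]$. Then $|W|=\theta$, and for every $Z\subseteq B\cup W$,
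\begin{equation}\label{eq:side}
\cutrk_G(Z\cap B)=\cutrk_{G'}(Z\cap B)\leq\cutrk_{G'}(Z)+|Z\cap W|.
\end{equation}
Suppose that some $Z$ shows that $W$ is not well-linked in $G'$. By \eqref{eq:side}, both $B\cap Z$ and $B\setminus Z$ have cut-rank less than $\theta$. So neither is $B$, and we split $B$ into these two sets. This already proves the last statement.

If $W$ is well-linked, take $\pi$ as in the hypothesis and let $B_1,\ldots,B_d$ be the fibres of its restriction to $B$. By Lemma \ref{lem:drk}(i) and \eqref{eq:side}, each has cut-rank at most $2r<\theta$, so $d\geq2$. Create a node with parts $U$, $B_1$ and $B\setminus B_1$, to which \eqref{eq:three} applies. If $d\geq3$, attach to its third edge a node with parts $U\cup B_1,B_2,\ldots,B_d$ and points $\pi(B_1),\ldots,\pi(B_d)$. By Lemma \ref{lem:drk}(ii) with $Z=U$, this node has displacement rank at most $r+2\theta$.
\end{proof}

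\section{Excluding a Vertex-Minor}\label{sec:4}

In view of Proposition \ref{prop:global}, what we need is the following local statement. We write $\bF(t)$ for the field of rational functions in indeterminates $t_y$, $y\in V_G$.

\begin{thm}[Local Structure]\label{thm:local}
For every $k$ there is $r\geq 1$ with the following property. Let $|\bF|\geq r$, let $G$ be an $\bF^*$-graph that excludes some $k$-vertex $\bF^*$-graph as a vertex-minor, and let $W$ be well-linked in $G$. Then some function $\lambda:V_G\to\bF(t)$ has displacement rank at most $r$ and takes each value at most $r$ times on $W$.
\end{thm}

\subsection{Generic Graphs}

We first replace the excluded graph by a polynomial. The halving in the proof recalls the bound $2^k-1$ on vertex-minor Ramsey numbers in \cite{AFFMP}.

\begin{lem}\label{lem:generic}
Let $m:=2^k-1$. There is an integer $\Delta$, depending only on $k$, with the following property. For every field $\bF$ and every $k$-vertex $\bF^*$-graph $H$, there is a non-zero polynomial $\Phi$ over $\bF$, of degree at most $\Delta$ in the colors of a graph on $\{1,\ldots,m\}$, such that every graph with $\Phi\neq0$ has a vertex-minor isomorphic to $H$.
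\end{lem}

\begin{proof}
Let $V_H=\{1,\ldots,k\}$. Start from the graph on $J_0:=\{1,\ldots,m\}$ whose colors are indeterminates, and work over the field that they generate. For $i=0,\ldots,k$ we construct a vertex-minor on $\{1,\ldots,i\}\cup J_i$, where $J_i$ has $2^{k-i}-1$ elements and contains $i+1,\ldots,k$. In it, the rows $1,\ldots,i$ are those of $M_H$ padded with zeros, and the colors inside $J_i$ are algebraically independent over $\bF$. For $i=k$ this is $H$.

Let $M$ be the matrix at stage $i<k$ and let $y:=i+1$. Split $J_i\setminus y$ into two sets $Y$ and $J$ of equal size, with $i+2,\ldots,k\in J$. Let $\tau\in\bF^J$ be the vector of colors required between $y$ and $J$, and solve
\[
M[J,Y]\,\alpha=\tau-M[J,y].
\]
All entries of $\alpha$ are non-zero, because those of $M[J,y]$ are algebraically independent over $\bF(M[J,Y])$. We can therefore choose diagonal entries on $Y$ so that the resulting matrix $A$ satisfies $A[Y,Y]\,\alpha=-M[Y,y]$. The entries of $M[Y,y]$ are algebraically independent over the other colors inside $J_i$, hence so are these diagonal entries. Thus $A[Y,Y]$ is non-singular.

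In $A/Y$ the colors between $y$ and $J$ are $M[J,y]+M[J,Y]\alpha=\tau$. The rows $1,\ldots,i$ vanish on $Y$ and do not change. Each color inside $J$ changes by a rational function of the colors of those pairs of $J_i$ that are not inside $J$, so independence is kept. By Lemma \ref{lem:schur} we can take the graph of $A/Y$, with $J_{i+1}:=J$.

The number of field operations used is bounded in terms of $k$, so all intermediate values are quotients of polynomials of bounded degree. Let $\Phi$ be the product of the numerators and denominators of the non-zero ones. The same computation can be carried out on every graph with $\Phi\neq0$.
\end{proof}

\subsection{The Green Matrix}

For a symmetric $(V,V)$-matrix $\Gamma$ over a field $K$, we denote by $g_y$ the row of $y$. For a finite set $X\subseteq V$, we let $R_X$ be the span of the rows $g_x$ with $x\in X$, and $R_X^2$ the span of the products of two elements of $R_X$.

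\begin{defn}[Shift]
A \emph{shift at $z\in V$} with \emph{coefficient} $c\in K$ is an automorphism $\sigma$ of $K$ such that, with $\sigma$ applied to each entry,
\begin{equation}\label{eq:shift}
\sigma g_y=g_y-c\,\Gamma_{yz}\,g_z\qquad\text{for all }y\in V.
\end{equation}
\end{defn}

The inverse of a shift at $z$ is a shift at $z$, since $\sigma g_z$ and $g_z$ span the same space.

\begin{lem}\label{lem:span}
Suppose that there is a shift at $z$ with a non-zero coefficient. Let $I$ be a subspace of $K^V$ that this shift maps onto itself. If $f\in R_X\cap I$ and $f(z)\neq0$, then $g_z\in R_X+I$.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, $\sigma R_X$ contains $f-cf(z)g_z$. So $\sigma R_X+I$ contains $g_z$, and then also $R_X$. Since $\sigma R_X$ and $R_X$ have the same dimension modulo $I$, we get $\sigma R_X+I=R_X+I$.
\end{proof}

\begin{defn}[Green matrix]
The \emph{Green matrix} of $G$ is $\Gamma:=A^{-1}$, where $A:=M_G+\operatorname{diag}(t_y)$. It is a matrix over $K:=\bF(t)$, indexed by $V:=V_G$.
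\end{defn}

For every diagonal matrix $\Lambda$ we have $\Lambda\Gamma-\Gamma\Lambda=-\Gamma(\Lambda M_G-M_G\Lambda)\Gamma$. Hence every function $V\to K$ has the same displacement rank for $\Gamma$ as for $G$. Applied to the indicator function of $Z$, this gives $\rk\Gamma[Z,V\setminus Z]=\cutrk_G(Z)$.

For $s\in\bF$, the substitution $t_z\mapsto t_z+s$ is a shift at $z$ with coefficient $s/(1+s\Gamma_{zz})$, by the Sherman--Morrison formula. Distinct values of $s$ give distinct coefficients. Similarly, the derivation $\partial_z:=\partial/\partial t_z$ satisfies
\begin{equation}\label{eq:der}
\partial_zg_y=-\Gamma_{yz}\,g_z.
\end{equation}

The following is a generic form of Tutte's linking theorem; compare \cite{Oum05}.

\begin{lem}\label{lem:link}
If $X$ and $Y$ are disjoint subsets of equal size of a well-linked set, then $\Gamma[X,Y]$ is non-singular.
\end{lem}

\begin{proof}
Let $N$ be the space of those $f\in R_X$ that vanish on $Y$, and let $Z\supseteq Y$ be their common zero set. The restriction of $R_X$ to $Z$ has kernel $N$, so its dimension is $\rho:=\rk\Gamma[X,Y]$. Apply Lemma \ref{lem:span} to the space $I$ of functions vanishing on $Z$. It shows that this restriction contains $g_z|_Z$ for all $z$ in $Z_1:=X\cup(V\setminus Z)$. Thus $\cutrk_G(Z_1)\leq\rho$. Since $Z_1$ contains $X$ and avoids $Y$, we get $\rho\geq|X|$.
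\end{proof}

\begin{lem}\label{lem:quadric}
Let $m$ and $\Delta$ be as in Lemma \ref{lem:generic}. Suppose that $|\bF|>\Delta+1$ and that $G$ excludes a $k$-vertex graph as a vertex-minor. For every $X\subseteq V$ of size $m$ there is a non-zero symmetric $(X,X)$-matrix $b$ over $K$ such that the functions $h_y:=\sum_{x,x'\in X}b_{xx'}\Gamma_{xy}\,g_{x'}$ satisfy, for all $y,z\in V$,
\begin{equation}\label{eq:quadric}
h_y\,g_y\in R_X^2
\qquad\text{and}\qquad
h_y(z)\,g_yg_z\in R_X^2+R_Xg_y+R_Xg_z.
\end{equation}
\end{lem}

\begin{proof}
Let $Y:=V\setminus X$ and $\delta:=\det A[Y,Y]$. The entries of $\delta\cdot(A/Y)$ are minors of $A$. So $\delta^{\Delta+1}\Phi(A/Y)$ is a polynomial, divisible by $\delta$, of degree at most $\Delta+1$ in each $t_y$. It vanishes on $\bF^Y$ by Lemmas \ref{lem:schur} and \ref{lem:generic}, hence it is zero. As $\Gamma[X,X]$ is the inverse of $A/Y$, its entries $\Gamma_{xx'}$ with $x\leq x'$ are algebraically dependent over $\bF$.

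Take a relation of minimum degree among them over the algebraic closure $\overline{\bF}$. In characteristic $p$ it is not a $p$-th power. So in all cases one of its partial derivatives is a non-zero polynomial, and by minimality it does not vanish at $\Gamma[X,X]$. Applying each $\partial_z$ to the relation, we see from \eqref{eq:der} that the products $g_xg_{x'}$ with $x\le x'$ are linearly dependent over $\overline{\bF}(t)$, hence over $K$. In other words, a non-zero quadratic form $Q$ on $K^X$ vanishes at all the columns $v_u:=\Gamma[X,u]$, $u\in V$.

Let $b$ be the matrix of the bilinear form $Q(v+v')-Q(v)-Q(v')$. If $b=0$, then $Q$ vanishes on the span of the $v_u$, which is $K^X$. So $b\neq0$. Applying $\partial_y$ to $Q(v_u)=0$ gives
\[
h_y(u)\,\Gamma_{yu}=(\partial_yQ)(v_u),
\]
where $\partial_yQ$ is obtained by differentiating the coefficients. This is the first relation. By \eqref{eq:der} we have $\partial_zf\in R_X-f(z)g_z$ for $f\in R_X$, and so $\partial_z(R_X^2)\subseteq R_X^2+R_Xg_z$. Applying $\partial_z$ to the first relation now gives the second.
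\end{proof}

\subsection{Passing to the Limit}\label{subsec:limit}

\begin{defn}[Limit matrix]
Let $W$ be an infinite subset of a set $V$. A symmetric $(V,V)$-matrix $\Gamma$ over an algebraically closed field $\bK$ is a \emph{limit matrix} if the following hold.
\begin{enumerate}
\item[(L1)] $\Gamma[X,Y]$ is non-singular for all disjoint finite $X,Y\subseteq W$ of equal size.
\item[(L2)] For every $z\in V$, infinitely many elements of $\bK$ are coefficients of shifts at $z$.
\item[(L3)] There is $m$ such that every $X\subseteq W$ of size $m$ has a non-zero symmetric matrix $b$ satisfying \eqref{eq:quadric}.
\end{enumerate}
\end{defn}

The next theorem is proved in Section \ref{sec:5}.

\begin{thm}\label{thm:limit}
Let $\Gamma$ be a limit matrix. There are a finite set $X\subseteq W$ and $f,f_1,f_2\in R_X$ with the following property. The function $\lambda$ that equals $f_1/f$ where $ff_2\neq0$, and $0$ elsewhere, has finite displacement rank and takes each value finitely many times on $W$.
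\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that for every $i$ there is a counterexample $(\bF^{(i)},G_i,W_i)$ with $r=i$. Then $|W_i|>i$, since otherwise a constant function would do. Let $K$, $V$, $W$ and $\Gamma$ be the ultraproducts, along a non-principal ultrafilter, of the fields $\bF^{(i)}(t)$, the vertex sets, the sets $W_i$ and the Green matrices. Let $\bK$ be the algebraic closure of $K$.

Then $\Gamma$ is a limit matrix. Indeed (L1) and (L3) follow from Lemmas \ref{lem:link} and \ref{lem:quadric} by \L o\'s's theorem. An ultraproduct of shifts is a shift, and it extends to an automorphism of $\bK$. As $|\bF^{(i)}|\geq i$, this gives (L2).

Take $\lambda$ from Theorem \ref{thm:limit}. Its values lie in the finite extension of $K$ generated by the coefficients of $f$, $f_1$ and $f_2$. Let $\lambda_1,\ldots,\lambda_n:V\to K$ be its coordinates in a basis of this extension. The rows of $D_\lambda$ span a space of finite dimension over $K$, and their $j$-th coordinates are the rows of $D_{\lambda_j}$. So all the $\lambda_j$ have displacement rank at most some integer $r$.

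As in Lemma \ref{lem:drk}(i), every fibre $Z$ of $\lambda_j$ has $\rk\Gamma[Z,V\setminus Z]\leq r$. By (L1), it contains at most $r$, or all but at most $r$, vertices of $W$. If every $\lambda_j$ had a fibre of the second kind, $\lambda$ would be constant on an infinite subset of $W$. Hence some $\lambda_j$ takes each value at most $r$ times on $W$.

This function is first-order definable from $\Gamma$ with finitely many parameters from $V$ and $K$. It is therefore an ultraproduct of functions $V_{G_i}\to\bF^{(i)}(t)$. By \L o\'s's theorem, infinitely many of these have displacement rank at most $r$ and take each value at most $r$ times on $W_i$. For $i\geq r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $r$ be given by Theorem \ref{thm:local} and put $w:=8r+4$. We check the hypothesis of Proposition \ref{prop:global}. Let $W$ be a well-linked set of size $2r+1$ in an induced sub-graph $G'$, and take $\lambda:V_{G'}\to\bF(t)$ from Theorem \ref{thm:local}. It remains to replace $\bF(t)$ by $\bF$.

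The lexicographic order on monomials defines a valuation $\nu$ on $\bF(t)$, trivial on $\bF$, with residue field $\bF$. Choose $W_0\subseteq W$ of size $r+1$ so as to maximise $\min_{x,y\in W_0}\nu(\lambda(x)-\lambda(y))$. The function $\lambda$ is not constant on $W_0$. After an affine change of $\lambda$, we may thus assume that this minimum is $0$ and that $\lambda(W_0)$ lies in the valuation ring.

Represent the point $(\lambda(y):1)$ by $(\lambda(y),1)$ if $\nu(\lambda(y))\geq0$, and by $(1,1/\lambda(y))$ otherwise. Let $\pi(y)\in\bP^1(\bF)$ be its residue. The displacement matrix reduces to $D_\pi$, so $\drk_{G'}(\pi)\leq r$. The fibre of $(1:0)$ avoids $W_0$, so it has at most $r$ vertices of $W$. The same holds for every other fibre by the choice of $W_0$. This proves the first statement.

For the second, color the edges of the $n\times n$ grid with $1$. If its displacement-width over some field is at most $w\geq1$, then by Proposition \ref{prop:compare}(ii) its rank-width over $\bF_2$ is at most $3\cdot2^w$. That rank-width is $n-1$ \cite{Jel}, so $n=3\cdot2^w+2$ suffices.
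\end{proof}

\section{Limit Matrices and Algebraic Curves}\label{sec:5}

This section proves Theorem \ref{thm:limit}. We turn the rows of $\Gamma$ into elements of a function field in Section \ref{subsec:5.1}, and find a curve in Section \ref{subsec:5.2}. We bound the poles of the rows in Section \ref{subsec:5.3}, and define the labelling in Section \ref{subsec:5.4}.

\subsection{The Field of Germs}\label{subsec:5.1}

Fix an ultrafilter on $V$ that contains $W$ and no finite set. The words \emph{almost all} refer to it. The \emph{germs}, that is, the functions $V\to\bK$ up to equality almost everywhere, form a field $\Omega\supseteq\bK$ on which the shifts act. For a germ $a$, we write $a(y)$ for the value of a representative.

Let $\gamma_y$ be the germ of $g_y$. By (L1), a non-trivial combination of rows indexed by $W$ has finitely many zeros in $W$. So the germs $\gamma_x$, $x\in W$, are linearly independent over $\bK$. Let $L:=\bK(\gamma_y:y\in V)$. We call a subfield of $\Omega$ \emph{stable} if every shift maps it onto itself. By \eqref{eq:shift}, $L$ is stable.

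\begin{lem}\label{lem:fg}
The field $L$ is finitely generated over $\bK$.
\end{lem}

\begin{proof}
Let $X$ and $b$ be as in (L3). If $b\,\Gamma[X,y]\neq0$, then $h_y$ has a non-zero germ, and \eqref{eq:quadric} gives $\gamma_y\in\bK(\gamma_x:x\in X)$. By (L1) this applies to all but finitely many $y\in W$. So $L_0:=\bK(\gamma_x:x\in W)$ is finitely generated.

Let $V_0$ be the set of those $y$ with $\gamma_y\notin L_0$. We have just seen that $\Gamma[X,V_0]$ has dependent rows for every $X\subseteq W$ of size $m$. Hence $\Gamma[W,V_0]$ has rank less than $m$, and the germs $\gamma_y$, $y\in V_0$, span a finite-dimensional space.
\end{proof}

Put $\cB:=L\otimes_{\bK}L$. For $a\in L$, write $a':=a\otimes1$ and $a'':=1\otimes a$. For $\Psi=\sum a_i'b_i''$ in $\cB$, let $\Psi(y):=\sum a_i(y)b_i\in L$. Up to equality for almost all $y$, this is well defined and respects sums and products. If $\Psi\neq0$, then $\Psi(y)\neq0$ for almost all $y$, as one sees by taking the $b_i$ linearly independent. So the notation extends to the fraction field of $\cB$.

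\begin{lem}\label{lem:transfer}
Let $\Psi$ be in the fraction field of $\cB$ and let $U\subseteq L$ be a finite-dimensional $\bK$-space. Then $\Psi\in L\otimes U$ if and only if $\Psi(y)\in U$ for almost all $y$.
\end{lem}

\begin{proof}
One direction is clear. For the other, write $\Psi=\Psi_1/\Psi_2$ and let $(u_j)$ be a basis of $U$. Expanding the second factor in a basis turns the equation $\Psi_1=\Psi_2\sum c_j\otimes u_j$ into a finite linear system in the $c_j$, with coefficients in $L$. If $\Psi(y)\in U$ for almost all $y$, it has a solution in $\Omega$, hence one in $L$.
\end{proof}

\begin{lem}\label{lem:theta}
There is an element $\Theta\notin\cB$ of the fraction field of $\cB$, symmetric in the two factors, with $\Theta(y)=\gamma_y$ for almost all $y$. Let $\Theta_{ij}$ denote $\Theta$ placed in the factors $i$ and $j$ of $L\otimes L\otimes L$. Then
\begin{equation}\label{eq:triple}
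\delta\,\Theta_{13}\Theta_{23}=P_1\Theta_{13}+P_2\Theta_{23}+P_0
\end{equation}
for some $P_0,P_1,P_2\in L\otimes L\otimes L$ and some non-zero $\delta\in L\otimes L\otimes1$.
\end{lem}

\begin{proof}
Fix $X$ and $b$ as in (L3). The symmetric matrices $(h_y(z))$ and $(h_y(z)\Gamma_{yz})$ have their rows in $R_X$ and $R_X^2$ respectively. So they belong to $R_X\otimes R_X$ and $R_X^2\otimes R_X^2$. Taking germs, we get symmetric elements $B$ and $C$ of $\cB$, and $B\neq0$ since $b\ne0$. Put $\Theta:=C/B$. Then $\Theta(y)=\gamma_y$ for almost all $y$. As the $\gamma_x$, $x\in W$, are independent, $\Theta\notin\cB$.

Let $R$ be the space of germs of $R_X$. For almost all $y$, we have $h_y(z)\neq0$ for almost all $z$. For these pairs, \eqref{eq:quadric} gives
\[
C(y)C(z)\in B(y)B(z)R^2+C(y)B(z)R+B(y)C(z)R.
\]
In a basis of $L$ over $\bK$, this says that a certain finite linear system is solvable. Its coefficients are the values at $(y,z)$ of fixed elements of $L\otimes L$. A non-zero minor formed from these elements remains non-zero at $(y,z)$ for almost all $y$ and then almost all $z$. Comparing ranks, we see that the system is solvable over the fraction field of $L\otimes L$. Clearing denominators and dividing by $B_{13}B_{23}$ gives \eqref{eq:triple}.
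\end{proof}

\subsection{Finding the Curve}\label{subsec:5.2}

A \emph{pole} of $\Theta$ is a prime $\fp$ of $\cB$ of height one with $\ord_\fp\Theta<0$. By (F1), an element of the fraction field lies in $\cB$ if and only if it has non-negative order at all primes of height one. Thus $\Theta$ has at least one pole, and it has finitely many. The proof of the next lemma is a form of the classical argument that divisors with no moving intersection come from a pencil.

\begin{lem}\label{lem:pencil}
There is $\mu\in L\setminus\bK$ such that every pole contains a non-zero element of $\bK[\mu',\mu'']$.
\end{lem}

\begin{proof}
Let $d$ be the transcendence degree of $L$ over $\bK$. We consider $\bK$-embeddings of $L$ in a fixed algebraically closed field of infinite transcendence degree over $\bK$. We write $\overline\alpha$ for the algebraic closure of $\alpha L$. Call a pair $(\alpha,\omega)$ of embeddings \emph{polar} if the kernel of $\alpha\otimes\omega$ is a pole. Then $\alpha L$ and $\omega L$ together have transcendence degree $2d-1$, and $(\omega,\alpha)$ is polar too. Fix $\omega$. Every pole is such a kernel for some $\alpha$, which can be chosen independent, over $\omega L$, of any finitely many given embeddings.

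Let $(\alpha,\omega)$ and $(\beta,\omega)$ be polar, and let $\mathfrak q$ be the kernel of $\alpha\otimes\beta\otimes\omega$. Both $1/\Theta_{13}$ and $1/\Theta_{23}$ lie in the maximal ideal of the local ring at $\mathfrak q$. Dividing \eqref{eq:triple} by $\Theta_{13}\Theta_{23}$, we get $\delta\in\mathfrak q$. Hence $\alpha L$ and $\beta L$ together have transcendence degree at most $2d-1$.

Suppose moreover that $\alpha L$ and $\beta L$ are independent over $\omega L$. The three fields then have transcendence degree $3d-2$ together. So $\omega L$ has transcendence degree $d-1$ over $\overline\alpha$ and over $\overline\beta$, and at least $d-1$ over their compositum. Let $\xi$ be a tuple generating $\omega L$. Its loci over $\overline\alpha$ and over $\overline\beta$ are irreducible varieties of dimension $d-1$ whose intersection has dimension at least $d-1$. They are therefore equal. The smallest field of definition of this variety lies in $\overline\alpha\cap\overline\beta$. It does not lie in $\bK$, because $\xi$ has transcendence degree $d$ over $\bK$. Thus $\overline\alpha\cap\overline\beta\neq\bK$. By independence $\overline\alpha\cap\overline\beta\subseteq\overline\omega$, while $\overline\alpha\cap\overline\omega$ and $\overline\beta\cap\overline\omega$ have transcendence degree at most $d+d-(2d-1)=1$. It follows that
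\[
\overline\alpha\cap\overline\omega=\overline\alpha\cap\overline\beta=\overline\beta\cap\overline\omega,
\]
and that this field has transcendence degree $1$.

Any two choices of $\alpha$ can be compared with a $\beta$ independent of both. So the field $\kappa:=\overline\alpha\cap\overline\omega$ is the same for all polar pairs $(\alpha,\omega)$. In particular it is invariant under all automorphisms that fix $\omega L$ pointwise. The minimal polynomial over $\omega L$ of an element of $\kappa\setminus\bK$ thus has all its roots, and all its coefficients, in $\kappa$. One coefficient is not in $\bK$; write it as $\omega(\mu)$.

Now $\omega(\mu)$ is algebraic over $\alpha L$ whenever $(\alpha,\omega)$ is polar. This property depends only on the kernel, so it holds for every polar pair, whatever its second member. Applied to $(\omega,\alpha)$, it gives $\alpha(\mu)\in\overline\omega$. Hence $\alpha(\mu)$ and $\omega(\mu)$ both lie in $\kappa$, and they are algebraically dependent over $\bK$.
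\end{proof}

Let $E$ be the algebraic closure of $\bK(\mu)$ in $L$. It is a function field in one variable.

\begin{lem}\label{lem:stable}
Almost all $\gamma_y$ lie in one finite-dimensional $E$-space, and $E$ is stable.
\end{lem}

\begin{proof}
Call $a\in L\setminus\bK$ a \emph{parameter} if almost all $\gamma_y$ lie in one finite-dimensional $\bK(a)$-space. By Lemma \ref{lem:pencil}, $P(\mu',\mu'')\Theta\in\cB$ for some non-zero polynomial $P$. So almost all the elements $P(\mu(y),\mu)\gamma_y$ lie in one finite-dimensional $\bK$-space, and $\mu$ is a parameter. Hence so is every element of $E\setminus\bK$. Shifts preserve parameters by \eqref{eq:shift}. It remains to prove that any two parameters $a$ and $b$ are algebraically dependent, for then the parameters are exactly the elements of $E\setminus\bK$.

Suppose that they are independent. Some infinite-dimensional $\bK$-space spanned by germs $\gamma_x$ has finite rank over both $\bK(a)$ and $\bK(b)$. Choose a basis of its span over $\bK(a,b)$. Projecting on a suitable coordinate, we get a space with the same properties inside $\bK(a,b)$. Multiply it by a common denominator of its generators over $\bK(a)$ and over $\bK(b)$. Its elements become polynomials of bounded degree in $b$ over $\bK(a)$, and also in $a$ over $\bK(b)$. So they are polynomials of bounded degree in $\bK[a,b]$. This contradicts the infinite dimension.
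\end{proof}

\subsection{Bounding the Poles}\label{subsec:5.3}

For a place $p$ of a function field in one variable inside $L$, a finite set $X\subseteq V$ and $z\in V$, put
\[
\cL_p(X):=\sum_{x\in X}O_p\gamma_x,\qquad
\cL_p(X;z):=\Big\{\sum_{x\in X}a_x\gamma_x:\ a_x\in O_p,\ \sum_{x\in X}a_x\Gamma_{xz}=0\Big\}.
\]
The next lemma rests on the fact that a shift cannot change a degree.

\begin{lem}\label{lem:key}
Let $E_1\subseteq L$ be a stable function field in one variable over $\bK$. Suppose that $\sum_{x\in X}a_x\gamma_x=0$ with $a_x\in E_1$, and put $b_z:=\sum_{x\in X}a_x\Gamma_{xz}$ for $z\in V$.
\begin{enumerate}
\item[(i)] If $p$ is a place of $E_1$ and all the $a_x$ lie in $O_p$, then $b_z\gamma_z\in\cL_p(X;z)$.
\item[(ii)] The elements $b_z\gamma_z$, $z\in V$, span a finite-dimensional $\bK$-space.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $b_z\neq0$. Let $R$ be the $\bK$-span of the $\gamma_x$, $x\in X$, and let $\cE$ be their $E_1$-span. Let $R^-$ consist of the sums $\sum c_x\gamma_x$ with $c_x\in\bK$ and $\sum c_x\Gamma_{xz}=0$. Choose $x_0\in X$ with $\Gamma_{x_0z}\neq0$ and put $\varphi:=\gamma_{x_0}/\Gamma_{x_0z}$. Then $R=R^-+\bK\varphi$, and
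\begin{equation}\label{eq:bphi}
b_z\varphi=-\sum_{x\in X}a_x(\gamma_x-\Gamma_{xz}\varphi)\in O_pR^-.
\end{equation}
In particular $R^-$ spans $\cE$ over $E_1$.

For a shift $\sigma$ at $z$ with coefficient $c$, equation \eqref{eq:shift} gives
\[
\sigma R=R^-+\bK(\varphi-c\gamma_z).
\]
So $\sigma\cE$ contains $\cE$. It has the same dimension, because $E_1$ is stable. Hence $\sigma\cE=\cE$, and taking $c\neq0$ shows that $\gamma_z\in\cE$. We may thus assume that $e:=\dim_{E_1}\cE$ is positive.

For a finite-dimensional $\bK$-space $T$ that spans $\cE$, define
\[
\deg T:=-\sum_q\ \min_{u_1,\ldots,u_e\in T}\ord_q\det(u_1,\ldots,u_e),
\]
where $q$ ranges over the places of $E_1$. By (F3), this does not depend on the basis of $\cE$ in which the determinant is taken. Since $\sigma$ permutes the places and is semilinear on $\cE$, we have $\deg\sigma R=\deg R$.

For $\psi\in\cE$, let $n_q(\psi)$ be the least $n\geq0$ such that $a\psi\in O_qR^-$ whenever $\ord_qa\geq n$. It is the length of the module $(O_qR^-+O_q\psi)/O_qR^-$, so
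\[
\deg(R^-+\bK\psi)=\deg R^-+\sum_qn_q(\psi).
\]
At each place $q$, the equality $n_q(\varphi-c\gamma_z)=\max(n_q(\varphi),n_q(\gamma_z))$ fails for at most one $c\in\bK$. At all but finitely many places both sides are $0$ for every $c$. By (L2), we can choose $\sigma$ so that the equality holds at all places. Then $\deg\sigma R=\deg R$ reads
\[
\sum_q\max(n_q(\varphi),n_q(\gamma_z))=\sum_qn_q(\varphi).
\]
Therefore $n_p(\gamma_z)\leq n_p(\varphi)$. By \eqref{eq:bphi}, we get $b_z\gamma_z\in O_pR^-\subseteq\cL_p(X;z)$.

(ii) At each place, apply (i) to the relation multiplied by the least power of a uniformiser that makes all its coefficients regular. It follows that the elements $b_z\gamma_z$ lie in $\cE$, and that the poles of their coordinates in a fixed basis are bounded by a divisor independent of $z$. Now use (F3).
\end{proof}

By Lemma \ref{lem:stable}, there is a set $W_1\subseteq W$ in the ultrafilter such that the $\gamma_y$, $y\in W_1$, span a finite-dimensional $E$-space. Let $X_1\subseteq W_1$ index a basis of this space. Define
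\[
E_0:=\{a\in E:\ (a'-a'')\,\Theta\in\cB\}.
\]

We need a formula for orders. Let $\fp$ be a pole, and let $(u_i)$ and $(v_j)$ be two families in $L$, each linearly independent over $E$. Then
\begin{equation}\label{eq:order}
\ord_\fp\Big(\sum_{i,j}\beta_{ij}\,u_i'v_j''\Big)=\min_{i,j}\ord_\fp\beta_{ij}
\qquad\text{for all }\beta_{ij}\in E\otimes E.
\end{equation}
Indeed, $E\otimes E$ is a Dedekind domain, and $\fp_0:=\fp\cap(E\otimes E)$ is non-zero by Lemma \ref{lem:pencil}. The ring $\cB/\fp_0\cB=L\otimes_E\big((E\otimes E)/\fp_0\big)\otimes_EL$ is a domain by (F2). As $\fp$ has height one, $\fp=\fp_0\cB$. The elements $u_i'v_j''$ are part of a basis of $\cB$ over $E\otimes E$. So the sum lies in $\fp$ exactly when all the $\beta_{ij}$ lie in $\fp_0$. Localising at $\fp_0$ and dividing by a coefficient of least order gives \eqref{eq:order}.

\begin{lem}\label{lem:E0}
The set $E_0$ is a stable function field in one variable over $\bK$. Moreover $\gamma_y\in\sum_{x\in X_1}E_0\gamma_x$ for all $y\in W_1$.
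\end{lem}

\begin{proof}
The identities $(ab)'-(ab)''=a'(b'-b'')+b''(a'-a'')$ and $1/a'-1/a''=-(a'-a'')/(a'a'')$ show that $E_0$ is a field containing $\bK$. By Lemma \ref{lem:transfer}, an element $a$ of $E$ lies in $E_0$ if and only if almost all the elements $(a-a(y))\gamma_y$ lie in one finite-dimensional $\bK$-space $U$. If $\sigma$ is a shift at $z$, the same then holds for $\sigma a$ with the space $\sigma U+\bK\gamma_z+\bK\,\sigma(a)\gamma_z$. So $E_0$ is stable.

Let $y\in W_1\setminus X_1$ and write $\gamma_y=\sum_{x\in X_1}a_x\gamma_x$ with $a_x\in E$. For almost all $z$ we have $\Gamma_{yz}=\sum a_x(z)\Gamma_{xz}$. With $\Psi:=\sum(a_x'-a_x'')\gamma_x'$, this gives
\[
(\Psi\Theta)(z)=\Big(\Gamma_{yz}-\sum_{x\in X_1}a_x\Gamma_{xz}\Big)\gamma_z.
\]
By Lemma \ref{lem:key}(ii) for the field $E$, and by Lemma \ref{lem:transfer}, we get $\Psi\Theta\in\cB$. By \eqref{eq:order}, $\ord_\fp(a_x'-a_x'')\geq\ord_\fp\Psi$ at every pole. Hence every $a_x$ lies in $E_0$. They are not all in $\bK$, because the germs indexed by $W$ are linearly independent. So $E_0\neq\bK$.
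\end{proof}

\subsection{Labelling All the Vertices}\label{subsec:5.4}

An element of $E_0$ controls almost all rows, almost everywhere. A second use of Lemma \ref{lem:key} extends this control to the whole matrix.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Choose $\lambda\in E_0$ with $E_0/\bK(\lambda)$ finite and separable. All places in this proof are places of $E_0$. Almost all the elements $(\lambda-\lambda(y))\gamma_y$ lie in one finite-dimensional $\bK$-space. So there are a finite set $X\subseteq W$ and scalars $c_x,\ell_x\in\bK$, with the $c_x$ not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{x\in X}c_x(\lambda-\ell_x)\gamma_x=0.
\end{equation}
Put $f:=\sum c_xg_x$ and $f_1:=\sum c_x\ell_xg_x$. Let $V_1$ be the set where $f\neq0$, and put $\lambda_y:=f_1(y)/f(y)$ for $y\in V_1$. By \eqref{eq:relation}, the germ of this function is $\lambda$. So no $f_1-cf$ with $c\in\bK$ is zero, and each value is taken finitely many times on $W$.

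Apply Lemma \ref{lem:key} to \eqref{eq:relation}. For $y\in V_1$ we have $b_y=f(y)(\lambda-\lambda_y)$. Hence the elements
\[
u_y:=(\lambda-\lambda_y)\gamma_y,\qquad y\in V_1,
\]
span a finite-dimensional $\bK$-space $U$, and $u_y\in\cL_p(X;y)$ whenever $\lambda\in O_p$.

Call a place $p$ \emph{good} if $\lambda\in O_p$ and $\lambda-\lambda(p)$ is a uniformiser at $p$. All but finitely many places are good. Call $z\in V_1$ \emph{visible} if $\gamma_z\notin\cL_p(X)$ for some good place $p$.

\medskip\noindent\emph{The visible vertices.} Let $z$ be visible at $p$. As $u_z\in\cL_p(X)$, we have $\lambda(p)=\lambda_z$. The formula
\[
e_z\Big(\sum_{x\in X}a_x\gamma_x\Big):=\sum_{x\in X}a_x(p)\,\Gamma_{xz}\qquad(a_x\in O_p)
\]
defines a $\bK$-linear form on $\cL_p(X)$. Indeed, a relation for which the right side is non-zero would give $\gamma_z\in\cL_p(X)$ by Lemma \ref{lem:key}(i). This form vanishes on $\cL_p(X;z)$, so $e_z(u_z)=0$. We claim that
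\begin{equation}\label{eq:final}
(\lambda_z-\lambda_y)\,\Gamma_{yz}=e_z(u_y)\qquad\text{for all }y\in V_1.
\end{equation}

Write $u_y=\sum a_x\gamma_x$ with $a_x\in O_p$, and consider the relation $(\lambda-\lambda_y)\gamma_y-\sum a_x\gamma_x=0$ on $X\cup\{y\}$. For this relation, $b_z(p)$ is the difference of the two sides of \eqref{eq:final}. Suppose that it is non-zero. Then Lemma \ref{lem:key}(i) gives $\gamma_z=\beta\gamma_y+v$ with $\beta\in O_p$ and $v\in\cL_p(X)$. Hence $\gamma_y\notin\cL_p(X)$, and so $\lambda_y=\lambda(p)=\lambda_z$. The uniformiser $\lambda-\lambda_z$ multiplies $\gamma_y$ into $\cL_p(X)$, so $\beta(p)\neq0$. Applying $e_z$ to
\[
u_z=\beta u_y+(\lambda-\lambda_z)v
\]
gives $e_z(u_y)=0$. Both sides of \eqref{eq:final} are then zero, a contradiction.

By \eqref{eq:final}, the displacement matrix has rank at most $\dim U$ on the visible vertices.

\medskip\noindent\emph{The other vertices.} Let $V_2$ be the set of vertices of $V_1$ that are not visible. For $y\in V_2$ we have $\gamma_y\in\cL_p(X)$ at every good place. At the remaining places, the coordinates of $\gamma_y=u_y/(\lambda-\lambda_y)$ have poles of bounded order, since $\ord_p(\lambda-\lambda_y)\leq[E_0:\bK(\lambda)]$. By (F3), these germs span a finite-dimensional $\bK$-space $U_2$.

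All but finitely many $x\in W$ satisfy $\gamma_x\notin U_2$. For such an $x$, apply Lemma \ref{lem:span} to the space $I$ of functions with zero germ. It shows that every $\bK$-linear relation among the $\gamma_y$, $y\in V_2$, is satisfied by the scalars $\Gamma_{yx}$. So $g_x|_{V_2}$ is given by a linear form on $U_2$. Consequently, a non-trivial combination $f_2$ of rows indexed by $W$ vanishes on $V_2$. Enlarge $X$ so that $f_2\in R_X$.

Let $Z$ be the zero set of $ff_2$. It has finitely many vertices in $W$, and every vertex outside $Z$ is visible. If $Z_0$ is the zero set of an element of $R_X$, then Lemma \ref{lem:span}, for the functions vanishing on $Z_0$, gives $\rk\Gamma[V\setminus Z_0,Z_0]\leq|X|$. Hence $\Gamma[Z,V\setminus Z]$ has finite rank. As in Lemma \ref{lem:drk}(ii), the function equal to $\lambda_y$ outside $Z$ and to $0$ on $Z$ has finite displacement rank. This proves Theorem \ref{thm:limit}, and completes the proof of the Main Theorem.
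\end{proof}

\section{Unavoidable Vertex-Minors for Large Rank-Width}\label{sec:6}

\subsection{Specialisations to Finite Color Sets}

\begin{cor}\label{cor:colors}
Let $\bF$ be infinite and let $\cC$ be a class of $\bF^*$-graphs whose colors all lie in one finite set. Then $\cC$ has unbounded rank-width if and only if every $\bF^*$-graph is isomorphic to a vertex-minor of a member of $\cC$.
\end{cor}

\begin{proof}
If some graph is excluded, the rank-width is bounded by the Main Theorem and Proposition \ref{prop:compare}(ii). If the rank-width is bounded, large Cauchy graphs are excluded.
\end{proof}

With finitely many colors, rank-width and clique-width are equivalent \cite{KR}. For instance, a class of ordinary graphs has unbounded clique-width exactly when its vertex-minors over $\mathbb{Q}$ are all the graphs with rational colors.

\begin{cor}\label{cor:finite}
For every $k$ there is $w$ such that, for all prime powers $q\geq w$, every $\bF_q^*$-graph of rank-width more than $wq$ has all the $k$-vertex $\bF_q^*$-graphs as vertex-minors.
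\end{cor}

This follows from the Main Theorem and Proposition \ref{prop:compare}(i). For large $k$ the order of magnitude in $q$ cannot be improved. Indeed, Example \ref{ex:cauchy} gives $\bF_q^*$-graphs of rank-width at least $(q-1)/3$ and displacement-width at most $2$, and none of them has the $14\times14$ grid as a vertex-minor.

\subsection{A Grid Theorem}

\emph{Scaling} a vertex multiplies its row and its column by an element of $\bF^*$. This operation, which belongs to the local equivalence of \cite{BB}, preserves all cut-ranks. We call a class of graphs \emph{Zariski-closed} if, for every $n$, its members on $\{1,\ldots,n\}$ are the common zeros of a set of polynomials in the colors. The graphs of rank-width at most $r$ form such a class.

\begin{thm}[Grid Theorem]\label{thm:grid}
Let $\bF$ be infinite and let $\cC$ be a class of $\bF^*$-graphs closed under isomorphism, vertex-minors and scaling. If $\cC$ has unbounded rank-width, then every polynomial that vanishes on the members of $\cC$ on $\{1,\ldots,n\}$ vanishes on all the Cauchy graphs on $\{1,\ldots,n\}$. In particular, if $\cC$ is Zariski-closed, then it has bounded rank-width if and only if it omits a Cauchy graph.
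\end{thm}

We first take one more fact from Section \ref{sec:5}. With the notation used there, let $N:=(\lambda'-\lambda'')\Theta\in\cB$.

\begin{lem}\label{lem:residue}
There are a smooth affine variety $S$ with function field $L$ and points $\xi,\eta\in S$ such that $\lambda$ is regular on $S$, $N$ is regular on $S\times S$, and
\[
\lambda(\xi)=\lambda(\eta),\qquad N(\xi,\xi)=N(\eta,\eta)=0,\qquad N(\xi,\eta)\neq0.
\]
\end{lem}

\begin{proof}
The displacement matrix in Theorem \ref{thm:limit} is alternating and has finite rank. It is therefore a finite sum $\sum(\varphi_i\otimes\psi_i-\psi_i\otimes\varphi_i)$, with the $\varphi_i$ and $\psi_i$ in its row space. The germs of its rows lie in $L$, and that of row $y$ is $N(y)$ for almost all $y$. Taking germs, we get $N=\sum(\varphi_i'\psi_i''-\psi_i'\varphi_i'')$. Choose $S$ so that $\lambda$ and all the $\varphi_i$ and $\psi_i$ are regular. Then $N$ vanishes on the diagonal of $S\times S$.

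Let $\fp$ be a pole. It contains $\lambda'-\lambda''$, since $N\in\cB$. By the Nullstellensatz, it suffices to prove that $N\notin\fp$. By Lemmas \ref{lem:transfer} and \ref{lem:E0}, we can write
\[
N=\sum_{i}\sum_{x\in X_1}\beta_{ix}\,u_i'\gamma_x'',
\]
where $\beta_{ix}\in E\otimes E_0$ and the $u_i\in L$ are linearly independent over $E$. Suppose that $N\in\fp$. Then all the $\beta_{ix}$ lie in $\fp$, by \eqref{eq:order}. The quotient of $E\otimes E_0$ by $\lambda'-\lambda''$ is $E\otimes_{\bK(\lambda)}E_0$. This is a finite product of fields, because $E_0/\bK(\lambda)$ is separable. So $\lambda'-\lambda''$ generates the maximal ideal of the local ring of $E\otimes E_0$ at $\fp\cap(E\otimes E_0)$. It follows that $\ord_\fp N\geq\ord_\fp(\lambda'-\lambda'')$, contrary to $\ord_\fp\Theta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $\Phi$ vanish on the members of $\cC$ on $\{1,\ldots,n\}$. Scaling all vertices by $c$ multiplies the colors by $c^2$. Since $\bF$ is infinite, each homogeneous component of $\Phi$ vanishes on these members, and we may assume that $\Phi$ is homogeneous. We may also assume that $\cC$ excludes some graph. By Proposition \ref{prop:global}, the members of $\cC$ have arbitrarily large well-linked sets. As in Section \ref{subsec:limit}, their Green matrices give a limit matrix $\Gamma$ over a field $\bK\supseteq\bF$.

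Let $G\in\cC$, and add to $M_G$ a diagonal over $\bF$ so that all leading principal minors of the resulting matrix $A$ are non-zero. \emph{Sweeping} $y$ replaces the part of $A$ outside $y$ by $A/y$, divides the rest of the row and the column of $y$ by $A_{yy}$, and replaces $A_{yy}$ by $-1/A_{yy}$. On the graph, this is a local complementation followed by a scaling. Sweeping all the vertices in turn is Gauss--Jordan elimination, and produces $-A^{-1}$. So the graph of $-A^{-1}$ belongs to $\cC$. The admissible diagonals are Zariski-dense. Hence $\Phi$ vanishes on all principal $n\times n$ sub-matrices of the Green matrix of $G$, and the same is true of $\Gamma$.

A non-zero element of the $n$-th tensor power of $L$ is non-zero at $(y_1,\ldots,y_n)$ for almost all $y_1$, then almost all $y_2$, and so on. We conclude that the following identity of rational functions holds on $S^n$:
\begin{equation}\label{eq:identity}
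\Phi\left(\Big(\frac{N(P_i,P_j)}{\lambda(P_i)-\lambda(P_j)}\Big)_{i<j}\right)=0.
\end{equation}

Take a Cauchy graph on $\{1,\ldots,n\}$ with sides $X$ and $Y$ and scalars $a_i$. Let $\xi$ and $\eta$ be as in Lemma \ref{lem:residue}. Through each of them passes a formal arc of $S$, in a variable $\varepsilon$, along which $\lambda$ is not constant. Substituting suitable monomials for $\varepsilon$, we get an integer $s\geq1$ and arcs $P_i(\varepsilon)$ with
\[
\lambda(P_i(\varepsilon))=\lambda(\xi)+a_i\varepsilon^s+O(\varepsilon^{s+1}),
\]
where $P_i(0)=\xi$ for $i\in X$ and $P_i(0)=\eta$ for $i\in Y$. Substitute these arcs in \eqref{eq:identity}, multiply all the arguments of $\Phi$ by $\varepsilon^s/N(\xi,\eta)$, and set $\varepsilon=0$. The argument of a pair inside $X$ or inside $Y$ becomes $0$. That of a pair $x\in X$, $y\in Y$ becomes $1/(a_x-a_y)$. So $\Phi$ vanishes on the Cauchy graph.

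The last statement follows, because Cauchy graphs have unbounded rank-width.
\end{proof}

\section{Conclusion}\label{sec:7}

Over an infinite field, two kinds of structure were known to survive Schur complements and changes of the diagonal: cuts of small rank and small displacement rank. We have shown that every proper vertex-minor-closed class of undirected graphs is built from these two.

Several questions remain. Our proof gives no explicit bound, and it would be interesting to know whether $w$ can be polynomial in $k$, at least over algebraically closed fields. One would also like to compute a decomposition of bounded width in polynomial time.

We have treated only symmetric matrices. For the $\sigma$-symmetric graphs of \cite{KR} the statement must change. Among Hermitian complex matrices, the real ones form a proper class that is closed under $\sigma$-vertex-minors and contains all grids, so an outcome involving a subfield is needed.

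Finally, is every Zariski-closed class that is closed under vertex-minors determined by its members of bounded size? This would be the counterpart over infinite fields of the Graph Minor Theorem, in the spirit of \cite{Dra}. The Main Theorem reduces the question to graphs of bounded displacement-width.

\begin{thebibliography}{99}

\bibitem{AFFMP} R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland and L. Post. Almost all graphs are vertex-minor universal. arXiv:2602.09049, 2026.

\bibitem{BCZ} C. Bachoc, A. Couvreur and G. Z\'emor. Towards a function field version of Freiman's theorem. arXiv:1709.00087, 2017.

\bibitem{BB} M. Bahramgiri and S. Beigi. Graph states under the action of local Clifford group in non-binary case. arXiv:quant-ph/0610267, 2006.

\bibitem{BGMMW} H. Barabash, J. Geelen, R. McCarty, C. McFarland and P. Wollan. Finding full immersions is fixed-parameter tractable in labeled tour graphs. arXiv:2611.06776, 2026.

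\bibitem{CK} C. C. Chang and H. J. Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{CTZ} A. Couvreur, N. Tan{\i}sal{\i} and G. Z\'emor. Inverse theorems for MDS codes with small Schur squares. arXiv:2612.22790, 2026.

\bibitem{Dra} J. Draisma. Noetherianity up to symmetry. arXiv:1310.1705, 2013.

\bibitem{GKMW} J. Geelen, O. Kwon, R. McCarty and P. Wollan. The grid theorem for vertex-minors. \emph{J. Combin. Theory Ser. B} 158:93--116, 2023.

\bibitem{GKO} I. Gohberg, T. Kailath and V. Olshevsky. Fast Gaussian elimination with partial pivoting for matrices with displacement structure. \emph{Math. Comp.} 64:1557--1576, 1995.

\bibitem{Jel} V. Jel\'{\i}nek. The rank-width of the square grid. \emph{Discrete Appl. Math.} 158:841--850, 2010.

\bibitem{KKM} T. Kailath, S.-Y. Kung and M. Morf. Displacement ranks of matrices and linear equations. \emph{J. Math. Anal. Appl.} 68:395--407, 1979.

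\bibitem{Kan12} M. M. Kant\'e. Well-quasi-ordering of matrices under Schur complement and applications to directed graphs. \emph{European J. Combin.} 33:1820--1841, 2012.

\bibitem{KR} M. M. Kant\'e and M. Rao. The rank-width of edge-coloured graphs. \emph{Theory Comput. Syst.} 52:599--644, 2013. arXiv:0709.1433.

\bibitem{KO} T. Korhonen and S. Oum. Branch-width of connectivity functions is fixed-parameter tractable. arXiv:2601.04756, 2026.

\bibitem{Lang} S. Lang. \emph{Introduction to Algebraic Geometry}. Interscience, 1958.

\bibitem{McC} R. McCarty. \emph{Local Structure for Vertex-Minors}. PhD thesis, University of Waterloo, 2021.

\bibitem{Oum05} S. Oum. Rank-width and vertex-minors. \emph{J. Combin. Theory Ser. B} 95:79--100, 2005.

\bibitem{Oum12} S. Oum. Rank-width and well-quasi-ordering of skew-symmetric or symmetric matrices. \emph{Linear Algebra Appl.} 436:2008--2036, 2012.

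\bibitem{OS06} S. Oum and P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96:514--528, 2006.

\bibitem{RS03} N. Robertson and P. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89:43--76, 2003.

\bibitem{Sti} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}. Second edition, Springer, 2009.

\end{thebibliography}

\end{document}
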